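\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\begin{center}
{\bf\Large Existence of extremals for limiting $L^1$ Sobolev inequalities with canceling operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the best constant in the limiting Sobolev inequality is attained for every elliptic canceling operator, in every dimension $n\ge2$. This includes the Korn--Sobolev inequality for functions of bounded deformation. The result follows from a concentration-compactness theorem for translation and dilation invariant spaces of vector measures. That theorem also gives extremals for the Bourgain--Brezis inequalities and for fractional integration on $H^1$. An explicit example shows that its condition on the target norm is sharp in the Lorentz scale.
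\end{abstract}

\section{Introduction and some abstract results}

The best constant in the inequality
$$
\|u\|_{L^{n/(n-1)}}\le C\|\nabla u\|_{L^1},\qquad u\in C_c^\infty(\R^n),\quad n\ge 2,
$$
was found by Federer and Fleming \cite{FF} and by Maz'ya \cite{M}. It is attained in $BV(\R^n)$ by characteristic functions of balls. When no explicit extremal is available, existence is usually obtained by the compactness methods of Lieb \cite{Lieb} and Lions \cite{Lions}. The latter treats the inequalities whose right-hand side is a complete derivative $D^ku$.

For vector fields there is a much larger family of $L^1$ inequalities. Strauss \cite{Str} replaced $\nabla u$ by the symmetric gradient, and Bourgain and Brezis \cite{BB} obtained estimates for div-curl and Hodge systems. Van Schaftingen \cite{VS} then found the general rule. Let $A(D)=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$ be an operator with constant coefficients from a Euclidean space $V\neq\{0\}$ to a finite dimensional normed space $E$. Put $A(\xi)=\sum A_\alpha\xi^\alpha$ and assume:
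\begin{itemize}
\item[$(A_1)$] (ellipticity) $A(\xi)$ is injective for every $\xi\ne0$;
\item[$(A_2)$] (cancellation) $\bigcap_{\xi\ne0}A(\xi)[V]=\{0\}$.
\end{itemize}
Then, for $1\le \ell\le\min\{k,n-1\}$ and $q=n/(n-\ell)$,
\begin{equation}\label{Sob}
\|D^{k-\ell}u\|_{L^q}\le S\,\|A(D)u\|_{L^1},\qquad u\in C_c^\infty(\R^n,V).
\end{equation}
For $\ell=1$ the two conditions are also necessary.

We study whether the least constant $S$ in (\ref{Sob}) is attained. Brezis and Van Schaftingen \cite{BVS} raised problems of this kind for the circulation inequality, a model case of the Bourgain--Brezis estimates. We know of no earlier answer for general canceling operators.

It is convenient to work with $\mu=A(D)u$. Let $W$ be a linear subspace of $\mathcal S'(\R^n,E)$ such that:
\begin{itemize}
\item[$(W_1)$] $W$ is closed and invariant under translations and dilations;
\item[$(W_2)$] $W$ contains no Dirac mass $e\delta_0$ with $e\ne0$.
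\end{itemize}
Let $X$ be the space of finite measures in $W$, with the total variation norm $\|\mu\|$. The group $G$ of maps $g(x)=y+\lambda x$, $\lambda>0$, acts isometrically on $X$ by push-forward, which we write $g\mu$. The notation $g_j\to\infty$ means that $g_j$ leaves every compact subset of $G$. Let $I_s$ be the Riesz potential, with symbol $|\xi|^{-s}$. We consider seminorms $N\not\equiv0$ on $X$ satisfying some of the following conditions:
\begin{itemize}
\item[$(N_1)$] $N(g\mu)=N(\mu)$ for all $g\in G$;
\item[$(N_2)$] $N(\mu)\le C\|I_s\mu\|_{L^{q,r}}$ for some $0<s<n$ and $1<r\le\infty$, where $q=n/(n-s)$;
\item[$(N_3)$] $\limsup_j N(\mu+g_j\nu)<N(\mu)+N(\nu)$ whenever $N(\mu),N(\nu)>0$ and $g_j\to\infty$.
\end{itemize}

The usual tools meet three obstacles in this setting.
\begin{itemize}
\item No coarea formula or symmetrization is available. By Ornstein's theorem \cite{O}, $A(D)u$ does not in general control $D^ku$ in $L^1$, so the problem cannot be moved to $BV$.
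\item The Brezis--Lieb splitting fails for the total variation. On a bounded interval, $\mu_j=(1+\sin jx)\,dx$ converges weakly to $\mu=dx$ and $\|\mu_j\|\to\|\mu\|$, but $\|\mu_j-\mu\|\not\to0$.
\item Multiplication by a cut-off function does not preserve $W$, and $N$ is nonlocal.
\end{itemize}
Our argument never splits the norm and never localizes the measure. Condition $(W_2)$ forces the measures in $X$ to have no atoms. It follows that the masses of the different weak limits of a sequence add up to at most the mass of the sequence. The triangle inequality for $N$ then makes each limit extracted from a maximizing sequence an extremal.

To state the results, put
$$
\B_\ell=\{u\in W^{k-\ell,1}_{loc}(\R^n,V):\ D^{k-\ell}u\in L^q,\ A(D)u\mbox{ is a finite measure}\}.
$$
Inequality (\ref{Sob}) extends to $\B_\ell$ with the same best constant (Lemma \ref{dict}). An \emph{extremal} is a function $u\in\B_\ell$ with $A(D)u\neq0$ for which equality holds.

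\begin{theorem}\label{T1}
Let $n\ge2$, let $A(D)$ satisfy $(A_1)$ and $(A_2)$, and let $1\le \ell\le\min\{k,n-1\}$. Then (\ref{Sob}) has an extremal. More precisely, suppose that $u_j\in\B_\ell$, $\|A(D)u_j\|=1$ and $\|D^{k-\ell}u_j\|_{L^q}\to S$. After passing to a subsequence and replacing $u_j$ by $\lambda_j^{k-n}u_j((\cdot-y_j)/\lambda_j)$ for suitable $\lambda_j,y_j$, there is an extremal $u$ with
$$
D^{k-\ell}u_j\to D^{k-\ell}u\ \mbox{ in }L^q,\qquad A(D)u_j\wto A(D)u,\qquad \|A(D)u\|=1 .
$$
If $\ell=1$, every extremal satisfies $D^{k-1}u\in L^p(\R^n)$ for all $p$ in an open interval containing $n/(n-1)$.
\end{theorem}

Theorem \ref{T1} applies to the symmetric gradient for $n\ge2$, to its trace-free part for $n\ge3$, and to $(d,d^*)$ on forms of degree between $2$ and $n-2$. See \cite{VS} for the verification of $(A_1)$ and $(A_2)$ in such examples. The existence statement is a case of the next result.

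\begin{theorem}\label{T2}
Let $n\ge2$ and assume $(W_1)$, $(W_2)$, $(N_1)$ and $(N_2)$. Then
$$
S_N=\sup\{N(\mu):\ \mu\in X,\ \|\mu\|\le1\}
$$
is finite and attained. If $(N_3)$ also holds, every maximizing sequence has a subsequence for which there are $g_j\in G$ and a maximizer $\mu$ with $g_j\mu_j\wto\mu$ and $N(g_j\mu_j-\mu)\to0$.
\end{theorem}

A homogeneous operator $L(D)$ on $E$-valued maps is \emph{cocanceling} if $\bigcap_{\xi\ne0}\ker L(\xi)=\{0\}$. In that case \cite{BB,VS},
\begin{equation}\label{BBineq}
\int_{\R^n} f\cdot\varphi\,dx\le S_L\|f\|_{L^1}\|D\varphi\|_{L^n}
\end{equation}
for all $\varphi\in C_c^\infty$ and all $f\in L^1$ with $L(D)f=0$. Here we take $E$ to be Euclidean and $S_L$ to be the best constant.

\begin{theorem}\label{T3}
Let $n\geq 2$ and let $L(D)$ be cocanceling, with a nonzero $L^1$ solution of $L(D)f=0$. Then equality in (\ref{BBineq}) is attained by a nonzero finite measure $\mu$ with $L(D)\mu=0$ and a nonzero $\varphi$ in the completion of $C_c^\infty$ for $\|D\varphi\|_{L^n}$. The pairing is defined by continuity in $\varphi$.
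\end{theorem}

The condition $r>1$ in $(N_2)$ cannot be removed.

\begin{theorem}\label{T4}
Let $n\ge3$, and let $A(D)=D^2$ act on scalar functions, with the Frobenius norm on matrices. The seminorm
$$
N(D^2u)=\sup_{y\in\R^n}\Big|\int_{\R^n}\frac{u(x)}{|x-y|^2}\,dx\Big|,\qquad u\in\B_2,
$$
satisfies $(N_1)$ and the bound in $(N_2)$ with $s=2$, $r=1$. Its best constant is $1/\big((n-2)\sqrt{n(n-1)}\big)$, and it is not attained.
\end{theorem}

Theorems \ref{T1}--\ref{T3} decide attainment. They do not compute the constants or identify the extremals. In particular, we do not address the optimal curves asked about in \cite{BVS}.

Several ingredients come from earlier work. The framework $(W_1)$--$(W_2)$ and the underlying inequality are due to Stolyarov \cite{Sto}. The extraction of profiles follows Solimini \cite{Sol} and G\'erard \cite{G}, and our refined inequality is of the type introduced by G\'erard, Meyer and Oru \cite{GMO}. The closest result is the profile decomposition in $BV$ of Adimurthi and Tintarev \cite{AT}, where the total variations of the profiles already add up as they do here. The absence of atoms is a known consequence of cancellation; see Rai\c t\u a \cite{R}. For recent existence results on higher-order affine Sobolev inequalities, see Bullion-Gauthier \cite{BG}.

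Section 2 collects the properties of $X$ and derives the Euler--Lagrange equation. Theorems \ref{T1} and \ref{T2} are proved in Section 3, Theorem \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

\section{Preliminary results}

Throughout, $n\ge2$ and $(W_1)$, $(W_2)$ hold. The symbol $\wto$ denotes convergence against $C_0(\R^n)$. A bounded sequence in $X$ has a subsequence converging in this sense, and the limit belongs to $X$ by $(W_1)$. We fix a standard even mollifier $\varrho_\varepsilon$. If a Schwartz function annihilates $W$, so do its translates. Hence $\varrho_\varepsilon*\mu\in W$ for $\mu\in X$, by the Hahn--Banach theorem.

\begin{lemma}\label{atoms}
Every $\mu\in X$ has no atoms and satisfies $\mu(\R^n)=0$.
\end{lemma}
\begin{proof}
Let $g_\lambda(x)=\lambda(x-y)$. By dominated convergence, $g_\lambda\mu\wto\mu(\{y\})\delta_0$ as $\lambda\to\infty$, and $g_\lambda\mu\wto\mu(\R^n)\delta_0$ as $\lambda\to0$. Both limits lie in $W$, so both vanish.
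\end{proof}

For $h\in L^q$ and $g(x)=y+\lambda x$, write $g\cdot h=\lambda^{-n/q}h\circ g^{-1}$. This action is isometric.

\begin{lemma}\label{escape}
Let $g_j\to\infty$.
\begin{itemize}
\item[(a)] Along a subsequence, either $g_j$ or $g_j^{-1}$ converges locally uniformly to a constant $z\in\R^n\cup\{\infty\}$.
\item[(b)] $g_j\mu\wto0$ for every $\mu\in X$.
\item[(c)] $\|f+g_j\cdot h\|_{L^q}^q\to\|f\|_{L^q}^q+\|h\|_{L^q}^q$ for all $f,h\in L^q$, $1<q<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $g_j(x)=y_j+\lambda_jx$. Passing to a subsequence and inverting if necessary, we may assume that $(\lambda_j)$ is bounded. Along a further subsequence, either $|y_j|\to\infty$, or $y_j\to z\in\R^n$ and $\lambda_j\to0$.

(b) It suffices to argue along subsequences as in (a). Let $\phi\in C_c(\R^n)$. If $g_j\to z$, then $\int\phi\circ g_j\,d\mu\to\phi(z)\mu(\R^n)=0$. If $g_j^{-1}\to z$, the sets $g_j^{-1}({\rm supp}\,\phi)$ shrink to a point or leave every compact set. Their $|\mu|$-measure tends to zero by Lemma \ref{atoms}.

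(c) By density, assume that $f$ and $h$ are bounded and compactly supported. By (a) and symmetry, assume that $g_j\to z$. The set $Z_j=g_j({\rm supp}\,h)$ either is eventually disjoint from ${\rm supp}\,f$ or has measure tending to zero. Thus $\|f\chi_{Z_j}\|_{L^q}\to0$, while $f\chi_{Z_j^c}$ and $g_j\cdot h$ have disjoint supports.
\end{proof}

We use the following theorem of Stolyarov \cite{Sto}. \emph{If $W$ satisfies $(W_1)$ and $(W_2)$, $0<s<n$ and $q=n/(n-s)$, then}
\begin{equation}\label{Sto}
\|I_sf\|_{L^{q,1}}\le C\|f\|_{L^1}\qquad\mbox{\emph{for all} }f\in W\cap L^1 .
\end{equation}
It extends to $X$ by mollification and the Fatou property of $L^{q,1}$.

Fix a real even Schwartz function $\psi$ with $\hat\psi\in C_c^\infty(\R^n\setminus\{0\})$ and $\sum_{i\in\mathbb Z}\hat\psi(2^{-i}\xi)=1$ for $\xi\ne0$. Define
$$
\beta(\mu)=\sup_{g\in G}\Big|\int\psi\,d(g^{-1}\mu)\Big| .
$$

\begin{lemma}\label{refined}
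If $N$ satisfies $(N_2)$, then
$$
N(\mu)\le C\|\mu\|^{1-\theta}\beta(\mu)^\theta\quad\mbox{for }\mu\in X,\qquad \theta=\frac sn\Big(1-\frac1r\Big)>0 .
$$
\end{lemma}
\begin{proof}
Put $\beta=\beta(\mu)$ and $\mu_i=2^{in}\psi(2^i\cdot)*\mu$. Then $\|\mu_i\|_{L^\infty}\le2^{in}\beta$ and $\|\mu_i\|_{L^1}\le C\|\mu\|$. On the spectrum of $\mu_i$, the operator $I_s$ is convolution with a kernel of $L^1$ norm at most $C2^{-is}$. Moreover $I_s\mu=\sum_iI_s\mu_i$ in $\mathcal S'$, since $|\xi|^{-s}\hat\mu$ is locally integrable. Therefore, for $J\in\mathbb Z$,
$$
\Big\|\sum_{i\le J}I_s\mu_i\Big\|_{L^\infty}\le C_1 2^{J(n-s)}\beta,\qquad
\Big\|\sum_{i>J}I_s\mu_i\Big\|_{L^1}\le C2^{-Js}\|\mu\| .
$$
If $\beta=0$, then $I_s\mu=0$. Otherwise, given $t>0$, take the largest $J$ with $C_12^{J(n-s)}\beta\le t/2$. Chebyshev's inequality gives
$$
|\{|I_s\mu|>t\}|\le Ct^{-1}2^{-Js}\|\mu\|\le Ct^{-q}\beta^{q-1}\|\mu\| .
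$$
Hence $\|I_s\mu\|_{L^{q,\infty}}\le C\|\mu\|^{1-s/n}\beta^{s/n}$. We conclude with (\ref{Sto}) and the inequality $\|f\|_{L^{q,r}}\le C\|f\|_{L^{q,1}}^{1/r}\|f\|_{L^{q,\infty}}^{1-1/r}$.
\end{proof}

Let $T$ be a matrix Fourier multiplier whose symbol is smooth off the origin and homogeneous of degree $-s$, with $0<s<n$. Then $T$ is the composition of $I_s$ with a Mikhlin multiplier, which is bounded on $L^q$. Also $T(g\mu)=g\cdot T\mu$. By Lemma \ref{escape}(c),
\begin{equation}\label{mult}
N(\mu)=\|T\mu\|_{L^q}\quad\mbox{satisfies }(N_1),\ (N_2)\mbox{ and }(N_3).
\end{equation}

We now place (\ref{Sob}) in this framework. Assume $(A_1)$ and $(A_2)$, and choose an auxiliary inner product on $E$. As in \cite{VS}, the homogeneous polynomial
$$
L_A(\xi)=\det\big(A(\xi)^*A(\xi)\big)\,{\rm Id}-A(\xi)\,{\rm adj}\big(A(\xi)^*A(\xi)\big)A(\xi)^*
$$
has kernel $A(\xi)[V]$ for $\xi\ne0$. Thus $W=\ker L_A(D)$ satisfies $(W_1)$, and $(W_2)$ follows from $(A_2)$. Let $T_\ell$ be the multiplier with symbol
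$$
i^{-k}(i\xi)^{\otimes(k-\ell)}\otimes\big(A(\xi)^*A(\xi)\big)^{-1}A(\xi)^*,
$$
which is homogeneous of degree $-\ell$.

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put $\eta=\zeta((\cdot-x_0)/R)$ and $C_R=B_{2R}(x_0)\setminus\overline{B_R(x_0)}$. For $u\in\B_1$, the Poincar\'e inequality on the connected set $C_R$ gives a polynomial $P$ of degree at most $k-2$ (with $P=0$ if $k=1$) such that
$$
\int_{C_R}|D^j(u-P)|\le CR^{k-1-j}\int_{C_R}|D^{k-1}u|,\qquad 0\le j\le k-1 .
$$
By the Leibniz rule, the function $w=\eta(u-P)$ satisfies
\begin{equation}\label{cut}
e:=\|A(D)w-\eta A(D)u\|\le\frac CR\int_{C_R}|D^{k-1}u|\le C\|D^{k-1}u\|_{L^{n/(n-1)}(C_R)} .
\end{equation}

\begin{lemma}\label{dict}
The operator $A(D)$ maps $\B_\ell$ onto $X$, and $D^{k-\ell}u=T_\ell A(D)u$ for $u\in\B_\ell$. The best constant in (\ref{Sob}) equals $S_N$ for $N(\mu)=\|T_\ell\mu\|_{L^q}$.
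\end{lemma}
\begin{proof}
Let $u\in\B_\ell$ and $\mu=A(D)u$. Then $\mu\in X$. The Fourier transform of $D^{k-\ell}u-T_\ell\mu$ is supported at the origin, so this function is a polynomial. Since it lies in $L^q$, it vanishes.

Conversely, let $\mu\in X$. The field $T_\ell\mu\in L^q$ and its distributional gradient are symmetric in their derivative indices. By the Poincar\'e lemma, $T_\ell\mu=D^{k-\ell}u$ for some $u\in W^{k-\ell,q}_{loc}$. Since $\hat\mu(\xi)$ lies in the complexified range of $A(\xi)$ for $\xi\neq0$, taking Fourier transforms gives $A(D)u=\mu$.

Clearly $S\le S_N$. Given $\mu\in X$, choose $u\in\B_1$ with $A(D)u=\mu$, and let $w_R$ be the function in (\ref{cut}) with $x_0=0$. Then
\begin{equation}\label{approx}
\|A(D)w_R-\mu\|\to0\qquad\mbox{as }R\to\infty .
\end{equation}
Apply (\ref{Sob}) to $\varrho_\varepsilon*w_R\in C_c^\infty$. Letting $\varepsilon\to0$ gives $N(A(D)w_R)\le S\|A(D)w_R\|$. Letting $R\to\infty$ gives $N(\mu)\le S\|\mu\|$.
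\end{proof}

\subsection{The Euler--Lagrange equation}

The total variation is not differentiable, so the equation for an extremal involves a bounded multiplier, as it does for the $1$-Laplacian \cite{KS}. Let $u$ be an extremal and $F=D^{k-\ell}u$. Multiply $u$ by a constant so that $S\|F\|_{L^q}^{q-1}=1$, and put $f=|F|^{q-2}F$. By H\"older's inequality and Lemma \ref{dict},
\begin{equation}\label{sub}
\int f\cdot D^{k-\ell}v\,dx\le\|A(D)v\|\quad\mbox{for all }v\in\B_\ell,\quad\mbox{with equality for }v=u .
\end{equation}
Thus $A(D)\varphi\mapsto\int f\cdot D^{k-\ell}\varphi$ is a well defined functional of norm at most one on the subspace $A(D)[C_c^\infty]$ of $L^1$. The Hahn--Banach theorem gives $\sigma\in L^\infty(\R^n,E^*)$ such that
$$
\|\sigma\|_{L^\infty}\le1,\qquad A(D)^*\sigma=(D^{k-\ell})^*\big(|F|^{q-2}F\big),\qquad \|A(D)u\|=\int|F|^q\,dx .
$$
For the symmetric gradient $\mathcal Eu$, this reads $-{\rm div}\,\sigma=|u|^{q-2}u$, with $\sigma$ symmetric, $|\sigma|\le1$ and $-\int u\cdot{\rm div}\,\sigma=\|\mathcal Eu\|$.

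\section{Existence and concentration of extremals}

Two sequences $(g_j)$ and $(h_j)$ in $G$ are called \emph{orthogonal} if $g_j^{-1}h_j\to\infty$.

\subsection{Existence results}

The next lemma replaces the Brezis--Lieb splitting.

\begin{lemma}\label{mass}
Let $(\mu_j)$ be bounded in $X$. Suppose that $(g_j^i)^{-1}\mu_j\wto\nu^i$ for $i=1,\dots,m$, where the sequences $(g_j^i)_j$ are pairwise orthogonal. Then
$$
\sum_{i=1}^m\|\nu^i\|\le\liminf_{j\to\infty}\|\mu_j\| .
$$
\end{lemma}
\begin{proof}
Pass to a subsequence along which the lower limit is a limit. By Lemma \ref{escape}(a) we may also assume that each pair of distinct indices can be ordered as $(i,l)$ so that $(g_j^i)^{-1}g_j^l$ converges locally uniformly to a constant $z_{il}\in\R^n\cup\{\infty\}$. Let $Z$ be the finite set of those $z_{il}$ that lie in $\R^n$.

Each $\nu^i$ belongs to $X$, so $|\nu^i|(Z)=0$ by Lemma \ref{atoms}. Given $\varepsilon>0$, we can therefore choose $\phi^i\in C_c(\R^n\setminus Z,E^*)$ with $|\phi^i|\le1$ and
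$$
\int\langle\phi^i,d\nu^i\rangle\ge\|\nu^i\|-\varepsilon .
$$
For each ordered pair above, the set $(g_j^i)^{-1}g_j^l({\rm supp}\,\phi^l)$ converges to $z_{il}\notin{\rm supp}\,\phi^i$. Hence the functions $\phi^i\circ(g_j^i)^{-1}$ have pairwise disjoint supports for large $j$, and their sum has norm at most one at every point. It follows that
$$
\|\mu_j\|\ge\sum_{i=1}^m\int\big\langle\phi^i,d\big((g_j^i)^{-1}\mu_j\big)\big\rangle\longrightarrow\sum_{i=1}^m\int\langle\phi^i,d\nu^i\rangle .
$$
Now let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{profiles}
Let $\mu_j\in X$ with $\|\mu_j\|\le1$. Along a subsequence there are nonzero measures $\nu^i\in X$ and pairwise orthogonal sequences $(g_j^i)_j$, indexed by a possibly empty, finite or infinite set of consecutive integers $i\ge1$, such that
$$
(g_j^i)^{-1}\mu_j\wto\nu^i,\qquad \sum_i\|\nu^i\|\le1 .
$$
The remainders $\rho_j^m=\mu_j-\sum_{i\le m}g_j^i\nu^i$ satisfy
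\begin{equation}\label{rem}
\|\rho_j^m\|\le2,\qquad \lim_{m\to\infty}\limsup_{j\to\infty}\beta(\rho_j^m)=0 .
\end{equation}
\end{proposition}
\begin{proof}
Start with $\rho_j^0=\mu_j$. Suppose that $m$ profiles have been chosen, and put $b_m=\limsup_j\beta(\rho_j^m)$ along the current subsequence. If $b_m=0$, we stop, and all later remainders are equal to $\rho_j^m$. Otherwise we pass to a further subsequence and choose $g_j^{m+1}$ so that
$$
(g_j^{m+1})^{-1}\rho_j^m\wto\nu^{m+1},\qquad\Big|\int\psi\,d\nu^{m+1}\Big|\ge\frac{b_m}2 .
$$
In particular $\nu^{m+1}\in X$ and
\begin{equation}\label{lower}
\|\nu^{m+1}\|\ge \frac{b_m}{2\|\psi\|_{L^\infty}}>0 .
\end{equation}

For $i\le m$, the induction hypothesis and Lemma \ref{escape}(b) give $(g_j^i)^{-1}\rho_j^m\wto0$. If $(g_j^{m+1})^{-1}g_j^i$ converged in $G$ along a subsequence, then $(g_j^{m+1})^{-1}\rho_j^m$ would also tend to zero along it, contrary to (\ref{lower}). So the new sequence is orthogonal to the earlier ones. Another use of Lemma \ref{escape}(b) gives $(g_j^{m+1})^{-1}\mu_j\wto\nu^{m+1}$.

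At every stage, Lemma \ref{mass} yields $\sum_{i\le m}\|\nu^i\|\le1$, and hence $\|\rho_j^m\|\le2$. If the process does not stop, then $\sum_m b_m<\infty$ by (\ref{lower}). A diagonal subsequence then satisfies (\ref{rem}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $L^{q,1}\subset L^{q,r}$, inequality (\ref{Sto}) shows that $S_N<\infty$. Also $S_N>0$, because $N\not\equiv0$. Apply Proposition \ref{profiles} to a maximizing sequence $(\mu_j)$. By $(N_1)$,
$$
N(\mu_j)\le\sum_{i\le m}N(\nu^i)+N(\rho_j^m).
$$
Lemma \ref{refined} and (\ref{rem}) give $\lim_m\limsup_jN(\rho_j^m)=0$. Therefore
\begin{equation}\label{chain}
S_N\le\sum_iN(\nu^i)\le S_N\sum_i\|\nu^i\|\le S_N .
\end{equation}
So there is at least one profile, $\sum_i\|\nu^i\|=1$, and $N(\nu^i)=S_N\|\nu^i\|$ for every $i$. In particular, $\nu^1/\|\nu^1\|$ is a maximizer.

Now assume $(N_3)$, and suppose that there are at least two profiles. By $(N_1)$ and $(N_3)$, for some $\delta>0$,
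$$
\limsup_jN(g_j^1\nu^1+g_j^2\nu^2)\le N(\nu^1)+N(\nu^2)-\delta .
$$
Grouping these two terms in the triangle inequality gives $S_N\le\sum_iN(\nu^i)-\delta$, which contradicts (\ref{chain}). Hence $\nu^1$ is the only profile, $\|\nu^1\|=1$ and $N(\rho_j^1)\to0$. The theorem follows with $\mu=\nu^1$ and $g_j=(g_j^1)^{-1}$.
\end{proof}

Theorem \ref{T2}, (\ref{mult}) and Lemma \ref{dict} prove the existence and compactness statements of Theorem \ref{T1}. We also record a consequence for fractional integration.

\begin{corollary}
Let $0<s<n$, $q=n/(n-s)$ and $1<r<\infty$. Let $W$ satisfy $(W_1)$ and contain a nonzero finite measure. If the best constant in $\|I_s\mu\|_{L^{q,r}}\le C\|\mu\|$ over the finite measures in $W$ is finite, then it is attained. In particular, the best constant in
$$
\|I_sf\|_{L^q}\le C\,\|(f,R_1f,\dots,R_nf)\|_{L^1},\qquad f\in H^1(\R^n),
$$
is attained in $H^1(\R^n)$, where $R_j$ are the Riesz transforms.
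\end{corollary}
\begin{proof}
We give $L^{q,r}$ its standard norm, defined by the maximal rearrangement $f^{**}$. Since $I_s\delta_0\notin L^{q,r}$, finiteness of the constant implies $(W_2)$, and Theorem \ref{T2} applies.

For the second statement, let $W$ consist of the real distributions $(f_0,\dots,f_n)$ with $\hat f_j=-i\xi_j|\xi|^{-1}\hat f_0$ on $\R^n\setminus\{0\}$. This space satisfies $(W_1)$ and $(W_2)$. Take $N=\|I_sf_0\|_{L^q}$. By the F.~and M.~Riesz theorem of Stein and Weiss \cite{SW}, the finite measures in $W$ are absolutely continuous. So the maximizer lies in $H^1$.
\end{proof}

\subsection{Concentration behavior}

It remains to prove the last statement of Theorem \ref{T1}. Let $\ell=1$ and $q=n/(n-1)$. Let $u$ be an extremal, normalized as in Section 2.1, with $F=D^{k-1}u$ and $f=|F|^{q-2}F\in L^n$.

\begin{lemma}\label{tails}
There are $C,r_0,R_0>0$ such that
\begin{equation}\label{RH}
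\|F\|_{L^q(B_R(x_0))}\le\frac CR\int_{B_{2R}(x_0)}|F|\qquad\mbox{for all }x_0\in\R^n,\ R\le r_0,
\end{equation}
and
\begin{equation}\label{hole}
\|F\|_{L^q(|x|>2R)}\le C\|F\|_{L^q(R<|x|<2R)}\qquad\mbox{for all }R\ge R_0 .
\end{equation}
\end{lemma}
\begin{proof}
Take $w$ and $e$ as in (\ref{cut}). Both $w$ and $u-w$ belong to $\B_1$. Since $0\le\eta\le1$,
$$
\|A(D)w\|+\|A(D)(u-w)\|\le\|A(D)u\|+2e .
$$
Let $v$ be either $w$ or $u-w$. Applying (\ref{sub}) to $u$ and to $u-v$, we get
$$
S^{-1}\|D^{k-1}v\|_{L^q}\le\|A(D)v\|\le\int f\cdot D^{k-1}v\,dx+2e .
$$
If the $L^n$ norm of $f$ on the support of $D^{k-1}v$ is at most $1/(2S)$, H\"older's inequality gives
$$
\|D^{k-1}v\|_{L^q}\le4Se .
$$

For $v=w$, the field $D^{k-1}v$ is supported in $B_{2R}(x_0)$ and equals $F$ on $B_R(x_0)$. The smallness condition holds for small $R$, uniformly in $x_0$, so (\ref{RH}) follows from (\ref{cut}).

For $v=u-w$ and $x_0=0$, the field $D^{k-1}v$ vanishes on $B_R$ and equals $F$ outside $B_{2R}$. The smallness condition holds for large $R$, and (\ref{hole}) follows in the same way.
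\end{proof}

Since $n/q=n-1$, inequality (\ref{RH}) is a reverse H\"older inequality between the averages of $|F|^q$ on $B_R$ and of $|F|$ on $B_{2R}$. By Gehring's lemma \cite[Chapter 6]{Giu}, there are $\varepsilon,C>0$ such that
$$
\|F\|_{L^{q+\varepsilon}(B_{r_0/4}(x_0))}\le C\|F\|_{L^q(B_{r_0}(x_0))}\qquad\mbox{for all }x_0 .
$$
Summing over a covering of bounded overlap gives $F\in L^{q+\varepsilon}(\R^n)$.

Next put $t(R)=\int_{|x|>R}|F|^q$. By (\ref{hole}), $t(2R)\le C\big(t(R)-t(2R)\big)$ for $R\geq R_0$. Hence $t(R)\le CR^{-\gamma}$ for some $\gamma>0$. For $1\le p<q$, H\"older's inequality gives
$$
\int_{R<|x|<2R}|F|^p\le CR^{\,n-(n+\gamma)p/q} .
$$
This is summable over dyadic $R\geq R_0$ when $p>qn/(n+\gamma)$. Thus $F\in L^p$ for all $p$ near $q$, and the proof of Theorem \ref{T1} is complete.

\section{Existence of extremals in the cocanceling case}

We prove Theorem \ref{T3}. The space $W=\ker L(D)$ satisfies $(W_1)$. If $e\delta_0\in W$, then $L(\xi)e=0$ for all $\xi$, so $(W_2)$ holds as well. Let $q=n/(n-1)$ and
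$$
N(\mu)=\sup\Big\{\int\varphi\cdot d\mu:\ \varphi\in C_c^\infty(\R^n,E),\ \|D\varphi\|_{L^n}\le1\Big\}.
$$
This is a norm on $X\neq\{0\}$. It satisfies $(N_1)$ because $\|D(\varphi\circ g)\|_{L^n}=\|D\varphi\|_{L^n}$. The identity $\int\varphi\cdot d\mu=\int D\varphi:D(-\Delta)^{-1}\mu$ and (\ref{mult}) give $(N_2)$ with $s=1$ and $r=q$.

To check $(N_3)$, let $\mu,\nu\in X$. By duality there are matrix fields $M_\mu,M_\nu\in L^q$ such that
$$
\mu=-{\rm div}\,M_\mu,\quad\|M_\mu\|_{L^q}=N(\mu),\qquad\nu=-{\rm div}\,M_\nu,\quad\|M_\nu\|_{L^q}=N(\nu).
$$
Since $g\nu=-{\rm div}(g\cdot M_\nu)$, Lemma \ref{escape}(c) yields
$$
\limsup_jN(\mu+g_j\nu)\le\big(N(\mu)^q+N(\nu)^q\big)^{1/q},
$$
which implies $(N_3)$.

Clearly $S_L\le S_N$. The reverse inequality follows by applying (\ref{BBineq}) to $\varrho_\varepsilon*\mu$ and letting $\varepsilon\to0$. By Theorem \ref{T2} there is $\mu\in X$ with $\|\mu\|=1$ and $N(\mu)=S_L$, and maximizing sequences are compact modulo $G$.

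The completion of $C_c^\infty$ for $\|D\varphi\|_{L^n}$ is isometric to a closed subspace of $L^n$, so it is reflexive. The functional defined by $\mu$ therefore attains its norm at some $\varphi$. This proves Theorem \ref{T3}.

\section{Nonexistence in the endpoint case}

We prove Theorem \ref{T4}. The operator $D^2$ satisfies $(A_1)$ and $(A_2)$. Let $q=n/(n-2)$, $u\in\B_2$ and $\mu=D^2u$. Then $u=-I_2({\rm tr}\,\mu)$, and $|x|^{-2}\in L^{n/2,\infty}$. Hence
$$
N(\mu)\le C\|u\|_{L^{q,1}}\le C\|I_2\mu\|_{L^{q,1}} .
$$
Property $(N_1)$ follows from a change of variables. Since $C_c$ is dense in $L^{q,1}$, the function $y\mapsto\int u(x)|x-y|^{-2}dx$ is continuous and tends to zero at infinity. So the supremum defining $N(\mu)$ is a maximum. After a translation, we may assume that it is attained at $y=0$.

Put
$$
\kappa=(n-2)\sqrt{n(n-1)},\qquad\sigma(x)=\frac1{\sqrt{n(n-1)}}\Big(n\frac{x\otimes x}{|x|^2}-{\rm Id}\Big).
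$$
Then $|\sigma|=1$ and ${\rm tr}\,\sigma=0$. Since $n\ge3$, we also have ${\rm div}\,{\rm div}\,\sigma=\kappa|x|^{-2}$ in the sense of distributions. We claim that
\begin{equation}\label{cal}
\kappa\int\frac u{|x|^2}\,dx=\int\sigma:d\mu .
\end{equation}
For $u\in C_c^\infty$ this is an integration by parts. For compactly supported $u$ it follows by mollification, because $\sigma$ is continuous off the origin and $\mu$ has no atom there. The general case follows from (\ref{approx}) and (\ref{Sto}).

By (\ref{cal}), $N(\mu)\le\|\mu\|/\kappa$. If equality holds, then $\mu=\pm\sigma|\mu|$, so $\Delta u={\rm tr}\,\mu=0$. A harmonic function in $L^q(\R^n)$ vanishes. Thus equality never holds for $\mu\ne0$.

Finally, take $0\le\chi\in C_c^\infty(\R)$ with $\int\chi=1$, and set $u_\Lambda(x)=\chi(\Lambda^{-1}\log|x|)\,|x|^{2-n}$. Since $D^2|x|^{2-n}=\kappa|x|^{-n}\sigma$ off the origin, as $\Lambda\to\infty$,
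$$
\|D^2u_\Lambda\|_{L^1}=\kappa\,|\mathbb S^{n-1}|\,\Lambda+O(1),\qquad\int\frac{u_\Lambda}{|x|^2}\,dx=|\mathbb S^{n-1}|\,\Lambda .
$$
So the best constant is $1/\kappa$, and Theorem \ref{T4} is proved.

\end{document}
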